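# Φ⁴ Kinks: A Kink Gas Expansion That Converges at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract**

The thermal kinks of the classical 1+1-dimensional Φ⁴ theory are usually treated as a dilute gas, an approximation that fails at intermediate temperatures. We show that when a kink is defined as a passage of the field from one vacuum to the other, the Mayer series of the kink gas converges at every temperature. It gives the free energy, the correlation length and the kink density exactly, and the dilute gas is the low temperature limit of its first term. For $\beta\ge1/\sqrt2$ the coefficients alternate in sign, and three of them determine the kink free energy to one part in 99. At low temperature we find the asymptotics of all the coefficients, of the radius of convergence, and of the kink pair correlation.

## 1 Introduction

Kinks disorder a one-dimensional double-well system at any positive temperature, and describing such a system as a gas of kinks and phonons is a standard method of nonlinear statistical mechanics. Our purpose is to show that for the Φ⁴ theory this description can be made exact and convergent, however dense the gas.

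In dimensionless form the Lagrangian is

$$
\mathcal L=\tfrac12(\partial_t\phi)^2-\tfrac12(\partial_x\phi)^2-\tfrac14(\phi^2-1)^2 . \tag{1}
$$

The phonon mass is $\omega=\sqrt2$, and the static solutions $\pm\tanh((x-x_0)/\sqrt2)$ have energy $E_k=\sqrt{8/9}$. We write $\beta$ for the dimensionless inverse temperature, and call both kinks and antikinks "kinks".

There are two classical approaches. The transfer operator [1] gives the thermodynamics exactly but makes no reference to kinks. The ideal gas phenomenology [2,3] predicts that the kink density $n$ and the correlation length $\xi$ obey

$$
n\simeq\frac1{2\xi}\simeq\zeta:=2\sqrt{\frac{3\beta E_k}{\pi}}\;e^{-\beta E_k}. \tag{2}
$$

In the work reviewed by Habib [4], simulations supported the dilute gas theory for $\beta\gtrsim6$. At higher temperatures it failed, and a double Gaussian variational approximation was used instead. That approximation has no error estimate, and the kink number obtained from it depends on an averaging length.

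Later work on the kink gas is mostly semiclassical. Building on the hitting time method of Jona-Lasinio, Martinelli and Scoppola [5], Bertini, Buttà and Di Gesù [6] proved that the kinks become a Poisson process as $\beta\to\infty$. Shapiro [7] proved a Poisson limit for the number of passages between two wells in any dimension, and expressed the weight of one passage as a flux. Our way of counting kinks is close to his.

Interactions between kinks are included in the multi-instanton expansion of Bogomolny and Zinn-Justin [8], which is supported by exact WKB analysis [9] (see [10] for a recent account). Its terms are divergent series with imaginary ambiguities, and are defined by continuing the coupling to negative values. Combes, Duclos and Seiler [11] obtained convergent expansions in a tunneling parameter, again in the semiclassical regime. Kurtz and Swanson [12] couple a double-well diffusion exactly to a two-state chain, but the chain is an auxiliary process whose rate is taken from the known spectrum. We know of no earlier expansion in the number of kinks that has been shown to converge at all temperatures.

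The main results of this paper are: (1) for every $\beta>0$ the Mayer series of the kink gas has radius of convergence greater than one, and sums to the exact free energy, correlation length and kink density; (2) for $\beta\ge1/\sqrt2$ the pressure of the gas is given by a Stieltjes integral, which yields two-sided bounds and, for the free energy, an explicit convergence rate independent of temperature; and (3) at low temperature the kink pair correlation is the Boltzmann factor of the kink–antikink interaction with its sign reversed. The range in (2) extends well past the temperature $\beta\simeq1.7$ at which kinks were found in [4] to disappear into the phonon background. All results are analytical.

## 2 Exact Results

The transfer operator over a distance $x$ is $e^{-xh/2\beta}$, where

$$
h=-\frac{d^2}{dy^2}+\kappa^2(1-y^2)^2,\qquad \kappa=\frac{\beta}{\sqrt2}, \tag{3}
$$

and $y$ is the value of the field. Let $e_0<e_1<\dots$ be the eigenvalues of $h$ and $\psi_j$ its normalized eigenfunctions. In the infinite volume Gibbs state, $\phi(x)$ is the stationary diffusion with generator $-\psi_0^{-1}(h-e_0)\psi_0/2\beta$. The free energy density $f$, without its trivial Gaussian part, and the correlation length are given by

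$$
\beta f=\frac{e_0}{2\beta},\qquad \frac1\xi=\frac{e_1-e_0}{2\beta}. \tag{4}
$$

We say that there is a *kink at $x$* if $\phi(x)=\pm1$ and the last visit of the field to $\{-1,1\}$ to the left of $x$ was at the opposite value. This definition involves no smoothing length. Let $N_L$ be the number of kinks in $[0,L]$ and $n=\langle N_L\rangle/L$. Giving each kink a fugacity $z>0$, we define the pressure of the kink gas, in units of the temperature, by

$$
P(z)=\lim_{L\to\infty}\frac1L\ln\frac{\langle z^{N_L}\rangle}{\mathrm{Prob}(N_L=0)}. \tag{5}
$$

The physical state is $z=1$.

Three Dirichlet problems for $h$ will appear. The eigenvalues on $(-1,\infty)$ are $d_0<d_1<\dots$, with normalized positive ground state $\chi$. The lowest eigenvalues on $(-1,1)$ and on $(1,\infty)$ are $\lambda_{\rm in}$ and $\lambda_{\rm out}$. Finally, let $u(y,\lambda)$ be the solution of $hu=\lambda u$ that decays as $y\to+\infty$, and set

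$$
F(\lambda)=\frac{u(-1,\lambda)}{u(1,\lambda)} . \tag{6}
$$

**Theorem 1.** *For every $\beta>0$ the limit (5) exists. Near $z=0$ it is given by a series $P(z)=\sum_{j\ge1}b_jz^j$ whose radius of convergence $R$ is greater than $1$. Moreover,*

$$
\beta f=\frac{d_0}{2\beta}-\sum_{j\ge1}b_j,\qquad
\frac1\xi=2\sum_{j\ \rm odd}b_j,\qquad
n=\sum_{j\ge1}j\,b_j . \tag{7}
$$

*The coefficients are real and are given by*

$$
b_j=\frac1{2\beta\,j!}\Big(-\frac d{d\lambda}\Big)^{j-1}\Big(\frac{d_0-\lambda}{F(\lambda)}\Big)^{j}\bigg|_{\lambda=d_0},
\qquad b_1=\frac{\chi(1)\chi'(-1)}{2\beta}. \tag{8}
$$

The term $d_0/2\beta$ is the contribution of a field that never reaches the second vacuum, with all its nonlinear phonons included. Thus (7) separates the free energy exactly into phonon and kink parts. The expression for $b_1$ is a flux formula of the kind found in [7].

**Theorem 2.** *Let $\beta\ge1/\sqrt2$. There is a finite positive measure $\sigma$ on $[0,1/R]$ such that*

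$$
P(z)=z\int\frac{d\sigma(t)}{1+tz},\qquad\text{and}\qquad R=\max_{e_1\le\lambda\le\lambda_{\rm in}}|F(\lambda)| . \tag{9}
$$

*Consequently:*

*(a) The $b_j$ alternate in sign, and consecutive partial sums bracket $P(1)$.*

*(b) One has $n<b_1<1/(2\xi)$ and $\lim_{L\to\infty}\mathrm{Var}(N_L)/L<n$. Keeping the first $M$ terms of the series for $1/\xi$ underestimates it by a fraction at most $R^{-2M}$.*

*(c) Let $T_N$ be the Chebyshev polynomial, and define $c_{N,j}$ by*

$$
1-\frac{T_N(1-2t)}{T_N(3)}=(1+t)\sum_{j=1}^Nc_{N,j}(-t)^{j-1}.
$$

*Then*

$$
\bigg|\frac1{P(1)}\sum_{j=1}^Nc_{N,j}b_j-1\bigg|\le\frac1{T_N(3)}<2\,(3+2\sqrt2)^{-N}. \tag{10}
$$

For example, $(98b_1+80b_2+32b_3)/99$ equals $P(1)$ to within one part in 99, at every temperature in this range.

For the last result, let $n\,g_2(r)\,dr$ be the mean number of kinks in $(r,r+dr)$, given a kink at the origin. With $\gamma$ denoting Euler's constant, put

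$$
\mu=8\sqrt2\,\beta,\qquad r_0=\frac{\ln\mu}{\omega},\qquad \ell=\frac{\ln\mu+\gamma}{\omega}.
$$

**Theorem 3.** *As $\beta\to\infty$, for each fixed $j$,*

$$
b_j\sim\frac{(-j)^{j-1}}{j!}\,\zeta^j\ell^{\,j-1},\qquad
\frac{b_2}{b_1^2}=-\ell+o(1),\qquad
R\sim\frac1{e\,\zeta\ell}, \tag{11}
$$

*and $\lim_{L\to\infty}\mathrm{Var}(N_L)/\langle N_L\rangle=1-2n(\ell+o(1))$. For fixed $a<b$,*

$$
\int_{r_0+a}^{r_0+b}\Big[g_2(r)-\exp\big(-8\sqrt2\,\beta\,e^{-\sqrt2\,r}\big)\Big]dr\to0 . \tag{12}
$$

In particular, (2) is recovered with its prefactor. The leading coefficients in (11) are those of a gas of hard rods of length $\ell$.

A classical kink and antikink attract, with energy $-8\sqrt2\,e^{-\sqrt2 r}$ [13]. Equation (12) is the Boltzmann factor for the opposite sign. This is the sign reversal that the prescription of [8] produces by analytic continuation, and here it is a property of the Gibbs measure itself. A heuristic explanation, not used below, is that the field must touch the vacuum between two kinks. Reflecting the path about that vacuum turns an attracting pair into a repelling one. The Gumbel function in (12) is also familiar from the theory of reactive paths of diffusions [14].

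## 3 Transfer Operator and Fugacity Expansion

### The renewal equation

Let $m(y,\lambda)=u'/u$. Multiplying $hu=\lambda u$ by $\bar u$ and integrating gives

$$
\mathrm{Im}\,m(y,\lambda)=\mathrm{Im}\,\lambda\;\frac{\int_y^\infty|u|^2}{|u(y)|^2},
\qquad\text{and we have}\qquad
F=\exp\Big(-\int_{-1}^1m\,dy\Big). \tag{13}
$$

The function $F$ is meromorphic. Its zeros are among the $d_j$, and its poles are real and at least $\lambda_{\rm out}$. Monotonicity of Dirichlet eigenvalues in the domain gives

$$
e_0<d_0<e_1<\min(d_1,\lambda_{\rm out}), \tag{14}
$$

since $e_1$ is the lowest Dirichlet eigenvalue on $(0,\infty)$.

The Weyl function satisfies $m(1,\lambda)\sim-\sqrt{-\lambda}$ as $|\lambda|\to\infty$ in any sector $|\arg(-\lambda)|\le\pi-\epsilon$ [15]. Integrating the differential equation from $1$ to $-1$, we obtain in these sectors

$$
F(\lambda)=e^{2\sqrt{-\lambda}}\,(1+o(1)). \tag{15}
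$$

By (13), $F$ decreases from $+\infty$ to $0$ on $(-\infty,d_0)$, with $F'<0$. Integrating the identity $(u'\partial_\lambda u-u\,\partial_\lambda u')'=u^2$ over $(-1,\infty)$ gives

$$
F'(d_0)=-\frac1{\chi(1)\chi'(-1)}. \tag{16}
$$

By the strong Markov property and the symmetry $\phi\to-\phi$, the kinks form a stationary renewal process. Their spacing $S$ is the first passage distance of the diffusion from $1$ to $-1$. Put $q_0=(d_0-e_0)/2\beta$. The first passage formula [16], together with $\psi_0(1)=\psi_0(-1)$, and the spectral expansion on $(-1,\infty)$ give

$$
\langle e^{-qS}\rangle=\frac1{F(e_0-2\beta q)}\quad(q>-q_0),\qquad
\mathrm{Prob}(S>L)\sim Ce^{-q_0L},\quad C>0. \tag{17}
$$

For $z>0$ let $q(z)>-q_0$ be the solution of $z\langle e^{-qS}\rangle=1$. Given a kink at the origin, the mean $Z_L$ of $z^{N_L}$ (not counting that kink) obeys

$$
Z_L=\mathrm{Prob}(S>L)+z\int_0^LZ_{L-r}\,\mathrm{Prob}(S\in dr).
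$$

The key renewal theorem [17] shows that $Z_Le^{-q(z)L}$ has a finite positive limit. In the stationary state the distance to the first kink has density $n\,\mathrm{Prob}(S>r)$. By (17) this leaves the growth rate $q(z)$ unchanged, and $\mathrm{Prob}(N_L=0)$ decays at the rate $q_0$. Hence $P=q+q_0$, that is,

$$
P(z)=\frac{d_0-\lambda(z)}{2\beta},\qquad F(\lambda(z))=z . \tag{18}
$$

By (16) this is analytic at $z=0$, and Lagrange inversion gives (8). The renewal formulas $n=1/\langle S\rangle$ and $\lim\mathrm{Var}(N_L)/L=\mathrm{Var}(S)/\langle S\rangle^3$ become

$$
n=P'(1),\qquad \lim_{L\to\infty}\mathrm{Var}(N_L)/L=P'(1)+P''(1). \tag{19}
$$

### Two eigenvalue inequalities

Convergence rests on two inequalities that hold at all temperatures. The first is the analogue of the absence of even bound states in Φ⁴ theory, which follows from the Lebowitz inequality [18]. We include a direct proof.

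**Lemma 1.** $e_2-e_1\ge e_1-e_0$.

*Proof.* Consider $h\otimes1+1\otimes h$ in the plane, with polar coordinates $(r,\theta)$. Its potential is a radial function plus $\frac14\kappa^2r^4\cos4\theta$. The eigenfunction $\psi_0\otimes\psi_2-\psi_2\otimes\psi_0$ vanishes on both diagonals, so its restriction to the wedge $|\theta|<\pi/4$ has Rayleigh quotient $e_0+e_2$.

On each circle, replace the modulus of this restriction by its symmetric decreasing rearrangement about $\theta=\pi/4$. The new function is supported in the first quadrant and has the same norm. Circular symmetrization does not increase the Dirichlet integral [19]. The potential energy does not increase either, by the Hardy–Littlewood inequality: each wedge spans one period of $\cos4\theta$, and in the quadrant this function increases symmetrically away from $\pi/4$. The lowest Dirichlet eigenvalue of the quadrant is $2e_1$, so $2e_1\le e_0+e_2$. ∎

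**Lemma 2.** *For every $\kappa>0$, $e_1<\lambda_{\rm in}$. For $\kappa\ge4$, $\lambda_{\rm in}-e_1\ge\kappa/6$.*

*Proof.* We first bound $e_1$ from above. The odd trial function $ye^{-by^2/2}$ has energy $3b/2+\kappa^2(1-3/b+15/4b^2)$. Taking $b=3/2$ and $b=2$ gives

$$
e_1\le\tfrac94+\tfrac23\kappa^2,\qquad e_1\le3+\tfrac7{16}\kappa^2 . \tag{20}
$$

Next let $w=e^{\kappa(y-y^3/3)}$, so that $hw=2\kappa yw$, and let $M_j=\int_0^\infty y^jw^2dy$. Integrating $(w^2)'$ and $(yw^2)'$ gives $2\kappa(M_2-M_0)=1$ and $2\kappa M_3=M_0+2\kappa M_1$. In particular $M_0<M_2$ and $M_1\le\sqrt{M_0M_2}<M_2$. The trial function $yw$ on $(0,\infty)$ now yields

$$
e_1\le\frac{M_0+2\kappa M_3}{M_2}=\frac{2M_0+2\kappa M_1}{M_2}<2\kappa+2 . \tag{21}
$$

For lower bounds we use $\lambda_{\rm in}\ge\inf(hw/w)$, which holds for any smooth $w>0$ on $(-1,1)$. With $w=(1-y^2)e^{\alpha y^2}$ and $v=1-y^2$,

$$
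\frac{hw}{w}=\frac{2+8\alpha}{v}-10\alpha-4\alpha^2+4\alpha^2v+\kappa^2v^2 . \tag{22}
$$

For $\kappa\ge4$, take $\alpha=\sqrt\kappa/2$ and write $\epsilon=\kappa^{-1/2}\le\frac12$ and $v=\epsilon t$. Then

$$
\frac1\kappa\Big(\frac{hw}w-2\kappa-2\Big)=\frac{4+2\epsilon}{t}+t^2+\epsilon t-3-5\epsilon-2\epsilon^2 .
$$

The right side is concave in $\epsilon$, so it suffices to bound it at the two endpoints. At $\epsilon=0$, the inequality $4/t\ge8-4t$ bounds it below by $t^2-4t+5\ge1$. At $\epsilon=\frac12$, the inequality $5/t\ge8-16t/5$ bounds it below by $t^2-\frac{27}{10}t+2>\frac16$. Thus $\lambda_{\rm in}\ge2\kappa+2+\kappa/6$, and (21) proves the lemma for $\kappa\ge4$.

For $\kappa\le4$, note that $\lambda_{\rm in}$ is concave in $\kappa^2$, being a minimum of affine functions. We have three values:

- At $\kappa^2=0$, $\lambda_{\rm in}=\pi^2/4>9/4$.
- At $\kappa^2=3$, (22) with $\alpha=0$ gives $\lambda_{\rm in}\ge\min(2/v+3v^2)=3^{4/3}>69/16>17/4$.
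- At $\kappa^2=16$, the bound just proved gives $\lambda_{\rm in}>10$.

So $\lambda_{\rm in}$ lies strictly above the first line in (20) for $0\le\kappa^2\le3$, and strictly above the second for $3\le\kappa^2\le16$. ∎

### Proof of Theorem 1

We show that $|F|>1$ on the vertical line through $e_1$, except at $e_1$ itself, and then count roots to the left of this line.

Let $u_+$ and $u_-$ be the even and odd solutions of $hu=\lambda u$, normalized by $u_+(0)=u_-'(0)=1$. Put $m_0=m(0,\lambda)$ and $\tau=u_-(1)/u_+(1)$. Since $u(\pm1)=u(0)u_+(1)\pm u'(0)u_-(1)$,

$$
F=\frac{1-m_0\tau}{1+m_0\tau},\qquad 1+F=\frac{2u(0)\,u_+(1)}{u(1)} . \tag{23}
$$

Therefore $|F|>1$ whenever $\mathrm{Re}(m_0\tau)<0$.

Both $m_0$ and $\tau$ map the upper half plane into itself. For $m_0$ this is (13). The same calculation applied to $u_--\tau u_+$, which vanishes at $1$, gives $\mathrm{Im}\,\tau=\mathrm{Im}\,\lambda\int_0^1|u_--\tau u_+|^2$. The arguments of $m_0$ and $\tau$ are thus bounded harmonic functions, and equal the Poisson integrals of their boundary values.

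Write $A(a,b)$ for the angle that a real interval $(a,b)$ subtends at $\lambda$. The function $m_0$ has zeros at the $e_{2j}$ and poles at the $e_{2j+1}$, and increases between poles. It is therefore positive exactly on the intervals $(e_{2j},e_{2j+1})$. The function $\tau$ is positive on $(-\infty,\lambda_{\rm in})$. Hence

$$
\arg m_0=\pi-\sum_{j\ge0}A(e_{2j},e_{2j+1}),\qquad 0<\arg\tau\le A(\lambda_{\rm in},\infty). \tag{24}
$$

Now let $\mathrm{Re}\,\lambda=e_1$ and $\mathrm{Im}\,\lambda>0$. Lemma 1 gives $A(e_0,e_1)\le A(e_1,e_2)$. The sum in (24) is then at most $A(e_1,\infty)-A(e_3,e_4)$, which is less than $\pi/2$. Lemma 2 gives $A(\lambda_{\rm in},\infty)<\pi/2$. It follows that

$$
\frac\pi2<\arg m_0+\arg\tau<\frac{3\pi}2 ,
$$

and so $|F|>1$. By complex conjugation the same holds for $\mathrm{Im}\,\lambda<0$.

In the half plane $\mathrm{Re}\,\lambda\le e_1$, the function $F$ is analytic, and its only zero is the simple zero $d_0$, by (14) and (16). It tends to infinity with $\lambda$, by (15). By (23) and Lemma 2, the only zero of $1+F$ in this half plane is $e_1$, and it is simple.

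Let $|z|\le1$ and $z\ne-1$. The values of $F$ on the boundary of a large half disc avoid the segment from $0$ to $z$. By the argument principle, $F(\lambda)=z$ has exactly one root in the half plane, and it is simple. Thus $\lambda(z)$ is analytic near every such $z$.

As $z\to-1$ within the unit disc, $\lambda(z)$ stays bounded and its limit points solve $F=-1$. Hence $\lambda(z)\to e_1$. The local inverse of $F$ at $e_1$ then continues $\lambda(z)$ analytically across $z=-1$.

We conclude that $\lambda(z)$ is analytic in a neighborhood of the closed unit disc, so $R>1$. We also have $\lambda(-1)=e_1$, and $\lambda(1)=e_0$ because $\psi_0$ is even. By (4) and (18),

$$
\beta f=\frac{d_0}{2\beta}-P(1),\qquad \frac1\xi=P(1)-P(-1).
$$

Together with (19), this proves (7). ∎

### Proof of Theorem 2

The hypothesis is $\kappa\ge\frac12$. We first show that it implies

$$
\lambda_{\rm in}<\lambda_*:=\min(d_1,\lambda_{\rm out}). \tag{25}
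$$

On $(1,\infty)$ the potential exceeds $4\kappa^2(y-1)^2$, so $\lambda_{\rm out}>6\kappa$. On $(-1,1)$ it is at most $4\kappa^2t^2$, where $t=1-|y|$. The trial function $w=te^{-\kappa t^2}$ satisfies

$$
\int_0^1(w'^2+4\kappa^2t^2w^2)\,dt=6\kappa\int_0^1w^2dt+(1-2\kappa)e^{-2\kappa}.
$$

Hence $\lambda_{\rm in}\le6\kappa<\lambda_{\rm out}$.

The eigenfunction belonging to $d_1$ has one node $y_0>-1$. If $y_0<1$, then $d_1$ is the lowest eigenvalue on $(-1,y_0)$ and exceeds $\lambda_{\rm in}$. If $y_0\ge1$, then $d_1\ge\lambda_{\rm out}$. This proves (25).

For every $\lambda>d_0$, the solution $u$ has a zero in $(-1,1)$. Indeed, for $d_0<\lambda<\lambda_{\rm out}$ it has a zero in $(-1,\infty)$ and none in $[1,\infty)$. For $\lambda>\lambda_{\rm in}$ the claim is Sturm's comparison theorem. By (25) these two cases cover all $\lambda>d_0$.

Introduce $p=(d_0-\lambda)/4\kappa$, so that (18) reads $P=\omega p$. For $p\notin(-\infty,0]$ define

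$$
\Lambda(p)=\ln F(d_0-4\kappa p)=-\int_{-1}^1m(y,d_0-4\kappa p)\,dy .
$$

By (13), $\mathrm{Im}\,\Lambda>0$ when $\mathrm{Im}\,p>0$, and $\mathrm{Im}\,\Lambda$ is the total change of the monotone function $\arg u$ across $[-1,1]$. As $p$ approaches the negative axis, each sign change of $u$ contributes at least $\pi$ to this change. The boundary values of $\mathrm{Im}\,\Lambda$ on the negative axis are therefore at least $\pi$, almost everywhere.

A positive harmonic function dominates the Poisson integral of its boundary values, so

$$
\mathrm{Im}\,\Lambda(p)\ge\arg p\qquad(\mathrm{Im}\,p>0). \tag{26}
$$

Thus $g(p)=\Lambda(p)-\ln p$ has nonnegative imaginary part in the upper half plane. It is analytic and real on $(-c,\infty)$, where $c=(\lambda_*-d_0)/4\kappa$. Differentiating its Nevanlinna representation twice gives, for some positive measure $\nu$,

$$
F=p\,e^{g(p)},\qquad g''(p)=-2\int_{[c,\infty)}\frac{d\nu(t)}{(t+p)^3}. \tag{27}
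$$

We now invert $\Lambda$. Similar inversions occur in free probability [20]. Let $\Sigma$ be the strip $|\mathrm{Im}\,w|<\pi$. By (26), the preimage under $\Lambda$ of a compact subset of $\Sigma$ lies in a sector $|\arg p|\le\pi-\epsilon$. In such a sector $\mathrm{Re}\,\Lambda\to-\infty$ as $p\to0$, and $\mathrm{Re}\,\Lambda\to+\infty$ as $p\to\infty$ by (15). The preimage is therefore compact.

So $\Lambda:\Lambda^{-1}(\Sigma)\to\Sigma$ is proper, and every point of $\Sigma$ has the same number of preimages, counted with multiplicity. A real point has only real preimages, and $\Lambda$ maps $(0,\infty)$ onto $\mathbb R$ with $\Lambda'>0$. This number is therefore one.

It follows that $P(z)=\omega\Lambda^{-1}(\ln z)$ is analytic off $(-\infty,0]$, is positive on $(0,\infty)$, and preserves the upper half plane. Any such function has the form

$$
a_0+a_1z+\int_{(0,\infty)}\frac{z}{z+t}\,d\rho(t)
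$$

with $a_0,a_1\ge0$ and $\rho$ a positive measure [21, Theorem 6.2]. Here $a_0=P(0)=0$, and $\rho$ is supported in $[R,\infty)$ because $P$ is analytic and real on $(-R,0)$. The substitution $t\to1/t$ gives the integral in (9). The measure $\sigma$ is not concentrated at $0$, since $P$ grows only like $(\ln z)^2$, by (15).

To find $R$, note that $\ln|F|=\ln|p|+g(p)$ is strictly concave on $(-c,0)$, by (27). It vanishes at the points corresponding to $\lambda=e_1$ and $\lambda=\lambda_{\rm in}$, by (23) and (25). It therefore has a unique critical point $p_c$, which is a maximum and lies between these two points.

Let $z_c<0$ be the value of $F$ at $p_c$. The inverse function continues analytically along $(z_c,0]$, and its derivative diverges at $z_c$. Since the $b_j$ alternate in sign, Pringsheim's theorem says that $-R$ is a singular point of $P$. Thus $R=|z_c|$, which completes the proof of (9).

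Statements (a) and (b) follow from (19) and the identities

$$
b_j=\int(-t)^{j-1}d\sigma,\qquad n=\int\frac{d\sigma}{(1+t)^2},\qquad
\frac1{2\xi}=\int\frac{d\sigma}{1-t^2},\qquad P''(1)=-\int\frac{2t\,d\sigma}{(1+t)^3}. \tag{28}
$$

For (c) we use the acceleration method of Cohen, Rodriguez Villegas and Zagier [22]:

$$
P(1)-\sum_{j=1}^Nc_{N,j}b_j=\int\frac{T_N(1-2t)}{T_N(3)}\,\frac{d\sigma(t)}{1+t}.
$$

Since $|T_N(1-2t)|\le1$ on $[0,1]$, this gives (10). ∎

## 4 The Low Temperature Limit

We use the standard harmonic approximation $e_0,e_1=2\kappa+O(1)$ [23]. By (14), also $d_0=2\kappa+O(1)$. In terms of $\kappa$,

$$
\mu=16\kappa,\qquad \hat\zeta:=\zeta/\omega=\sqrt{\mu/2\pi}\;e^{-4\kappa/3}.
$$

**Lemma 3.** *As $\kappa\to\infty$, uniformly for $s$ in compact subsets of $(0,\infty)$,*

$$
F(2\kappa-4\kappa s)=\frac{\mu^s}{\hat\zeta\,\Gamma(s)}\,(1+o(1)). \tag{29}
$$

*Proof.* Let $D=D_{-s}>0$ be the parabolic cylinder function, which solves $D''=(w^2/4+s-\frac12)D$. As $X\to\infty$ [24],

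$$
D(X)=X^{-s}e^{-X^2/4}\big(1+O(X^{-2})\big),\qquad
D(-X)=\frac{\sqrt{2\pi}}{\Gamma(s)}X^{s-1}e^{X^2/4}\big(1+O(X^{-2})\big), \tag{30}
$$

and these expansions may be differentiated.

Fix a large $X$ and put $y_1=1-X/(2\sqrt\kappa)$. Below, $o(1)$ refers to $\kappa\to\infty$ at fixed $X$, and the constants in $O(\cdot)$ do not depend on $X$. For large $\kappa$ we have $\lambda=2\kappa-4\kappa s<e_0$, so we may take $u>0$. We follow $u$ through three regions.

*The right well.* In the variable $w=2\sqrt\kappa\,(y-1)$, the equation is $u_{ww}=U_\kappa u$ with

$$
U_\kappa=\frac{w^2}4\Big(1+\frac w{4\sqrt\kappa}\Big)^2+s-\frac12 .
$$

The value of $-u_w/u$ at $w=0$ is the minimum of $\int_0^\infty(\eta'^2+U_\kappa\eta^2)\,dw$ subject to $\eta(0)=1$. This minimum is at least $-D'(0)/D(0)$, because $U_\kappa\ge U_\infty$ for $w\ge0$. The trial function $D/D(0)$ shows that it converges to that value. By continuous dependence on the data,

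$$
u/u|_{w=0}\to D/D(0)\quad\text{in }C^1[-X,0]. \tag{31}
$$

*The barrier.* On $[-y_1,y_1]$ put $v=1-y^2$, so that $\kappa v^2\ge X^2/2$. The function $Q=-u'/u$ satisfies $Q^2-Q'=\kappa^2v^2-\lambda>0$. By (30) and (31), $Q(y_1)>0$. Since $Q'<0$ at any zero of $Q$, it follows that $Q>0$ on the whole interval.

Compare $Q$ with

$$
Q_0=\kappa v+\frac{2s-1-y}{v}.
$$

Direct substitution gives $Q_0^2-Q_0'=\kappa^2v^2-\lambda+O(v^{-2})$, and $Q_0\ge\kappa v/2$ for large $X$. The difference $\delta=Q-Q_0$ therefore obeys

$$
(Q+Q_0)\delta-\delta'=O(v^{-2}),\qquad \delta(y_1)=\sqrt\kappa\,\big(O(X^{-3})+o(1)\big),
$$

where the second relation follows from (30) and (31).

The function $\eta=B/(\kappa v^3)$ satisfies

$$
(Q+Q_0)\eta-\eta'\ge\eta\Big(\frac{\kappa v}2-\frac6v\Big)\ge\frac B{4v^2},\qquad \eta(y_1)\ge\frac{B\sqrt\kappa}{X^3}.
$$

Choose $B$ large, independently of $X$. Integrating the differential inequalities for $\eta\pm\delta$ leftward from $y_1$ gives $|\delta|\le\eta$ for all large $\kappa$. Hence $\int|\delta|\,dy=O(X^{-2})$, and integration of $Q_0$ yields

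$$
\ln\frac{u(-y_1)}{u(y_1)}=\frac{4\kappa}3-\frac{X^2}2+(2s-1)\ln\frac{4\sqrt\kappa}X+O(X^{-2})+o(1). \tag{32}
$$

*The left well.* In the variable $w=2\sqrt\kappa\,(y+1)$, the equation converges on $[0,X]$ to the equation for $D$. The bound on $\delta$ shows that at $w=X$ we have $u_w/u=D'/D+\theta$, with $\theta=O(X^{-3})+o(1)$. The solution of the limiting equation with this logarithmic derivative is

$$
D(w)\Big[1-\theta D(X)^2\int_w^XD^{-2}\Big],
$$

and $D(X)^2\int_0^XD^{-2}=O(1/X)$. Therefore

$$
\frac{u(-1)}{u(-y_1)}=\frac{D(0)}{D(X)}\big(1+O(X^{-4})+o(1)\big). \tag{33}
$$

Combining (30)–(33),

$$
F=\frac{\sqrt{2\pi}}{\Gamma(s)}\,e^{4\kappa/3}(16\kappa)^{s-1/2}\big(1+O(X^{-2})+o(1)\big).
$$

Letting $\kappa\to\infty$ and then $X\to\infty$ proves (29). ∎

### Proof of Theorem 3

With $g$ as in (27), set $G_\kappa(p)=g(p)-p\ln\mu+\ln\hat\zeta$. Since $d_0=2\kappa+O(1)$ and $\mu^{O(1/\kappa)}\to1$, Lemma 3 gives

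$$
G_\kappa(p)\to-\ln\Gamma(1+p)\qquad(p>0). \tag{34}
$$

We need this convergence near $p=0$ as well. By Lemma 2, (14) and (25), $c>1/24$ for $\kappa\ge4$. By (27), $-G_\kappa''$ is nonnegative and nonincreasing on the positive axis. The convergence of $G_\kappa(1)-2G_\kappa(2)+G_\kappa(3)$ therefore bounds $\int(t+3)^{-3}d\nu$ uniformly in $\kappa$.

It follows that $G_\kappa''$ is locally uniformly bounded on $\mathbb C\setminus(-\infty,-\frac1{24}]$. So is $G_\kappa$, since $G_\kappa(1)$ and $G_\kappa(2)$ converge. By Vitali's theorem, (34) holds locally uniformly on this domain, together with all derivatives.

Equation (18) now reads

$$
p=z\,\hat\zeta\,\mu^{-p}e^{-G_\kappa(p)},\qquad P=\omega p . \tag{35}
$$

Lagrange inversion gives

$$
b_j=\frac{\omega\hat\zeta^{\,j}}{j!}\,\frac{d^{\,j-1}}{dp^{\,j-1}}\,e^{-j(p\ln\mu+G_\kappa(p))}\Big|_{p=0}.
$$

Since $G_\kappa(0)\to0$ and $G_\kappa'(0)\to\gamma$, the first two statements in (11) follow.

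The critical point $p_c$ solves $1/p+\ln\mu+G_\kappa'(p)=0$, so $p_c\sim-1/\ln\mu$. Substituting in (35) gives $R\sim1/(e\hat\zeta\ln\mu)$, which is the third statement in (11).

By (28), $n=b_1(1+O(1/R))$ and $P''(1)=2b_2(1+O(1/R))$. The formula for the variance then follows from (19).

Finally, summing (17) over any number of consecutive spacings gives, for $s>0$,

$$
n\int_0^\infty e^{-\omega sr}g_2(r)\,dr=\frac1{F(e_0-4\kappa s)-1}=\hat\zeta\,\Gamma(s)\,\mu^{-s}(1+o(1)).
$$

Since $n\sim\omega\hat\zeta$,

$$
\int_{-r_0}^\infty e^{-\omega sr}g_2(r_0+r)\,dr\to\frac{\Gamma(s)}\omega=\int_{-\infty}^\infty e^{-\omega sr}\exp(-e^{-\omega r})\,dr .
$$

The continuity theorem for Laplace transforms gives (12). ∎

## 5 Conclusions

The failure of the dilute gas theory at intermediate temperatures comes from truncating the kink expansion. With kinks counted as passages between the vacua, the full series converges at every temperature and reproduces the transfer operator results exactly. This remains true when the ground state lies above the barrier and the passages no longer resemble classical kinks. For $\beta\ge1/\sqrt2$, the kink free energy is determined by a few coefficients, with an error bound that does not depend on temperature.

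The individual coefficients depend on the definition of a kink, and at finite $\beta$ they must be obtained from the differential equation through (8). The free energy and correlation length to which they sum do not depend on that definition. We do not claim that $1/\sqrt2$ is the best threshold in Theorem 2, and we have not given an explicit numerical lower bound on $R-1$ at intermediate temperatures.
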